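\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{cons}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\Knr}{K^{\mathrm{nr}}}
\newcommand{\kt}{\kappa(\!(t)\!)}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
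\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}

\title{A short proof of the $p$-adic local monodromy theorem\\ for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
S. Ye extended the $p$-adic local monodromy theorem to $(\phi,\nabla)$-modules over the Robba ring with a connected reductive structure group $G$. We give a short proof by a computation with one matrix. The connection has a $G$-valued fundamental solution which is a polynomial in $\log t$, and the constant term of this polynomial is the required change of basis. The same solution yields the slope morphism and puts the connection in the form $N\,dt/t$. The printed statement of Ye's theorem needs one correction: the slope morphism must undergo the change of basis too. We show that without this correction it fails for $\GL_2$.
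\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finite extension $F$ of $\QQ_p$ and a complete unramified extension $K$ of $F$ with perfect residue field $\kappa$ (see Hypothesis~\ref{H:FK}). Let $\cR$ be the \emph{Robba ring} over $K$ in the variable $t$. It carries the derivation $\partial=d/dt$ and an absolute Frobenius lift $\phi$, and we put $\muu\coloneqq\partial(\phi(t))$. Each finite separable extension $L$ of $\kt$ determines a finite \'etale extension $\cR_L$ of $\cR$.

A \emph{$(\phi,\nabla)$-module} is a finite free $\cR$-module with a connection and a compatible Frobenius structure. By the \emph{$p$-adic local monodromy theorem} of Andr\'e~\cite{andre}, Kedlaya~\cite{ked-ann} and Mebkhout~\cite{meb}, its connection has a strictly upper-triangular matrix in a suitable basis over some $\cR_L$.

Ye~\cite{ye} generalized this to a connected reductive $F$-group $G$ with Lie algebra $\fg$. The matrices of the Frobenius and of the connection become elements $g\in G(\cR)$ and $X\in\fg\otimes_F\cR$. A change of basis $b$ replaces them with
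\[bg\phi(b)^{-1}\qquad\text{and}\qquad\Gamma_b(X)\coloneqq\Ad(b)(X)-\partial(b)b^{-1}.\]
The role of the triangular shape is played by a \emph{slope morphism} $\lambda_g\colon\GG_{m,\cR}\to G_\cR$, that is, a cocharacter splitting the slope filtration of $g\phi$ (Definition~\ref{D:slope}). The stabilizer of this filtration is the parabolic subgroup $P_{G_\cR}(-\lambda_g)$, and $U_{G_\cR}(-\lambda_g)$ is its unipotent radical. We prove Ye's main theorem in the following form.

\begin{thm}[Theorem~\ref{T:main}]\label{T:intro}
Suppose that $g\in G(\cR)$ and $X\in\fg\otimes_F\cR$ satisfy $X=\Gamma_g(\muu\phi(X))$. Then $g$ has a slope morphism, and there are a finite separable extension $L$ of $\kt$ and an element $b\in G(\cR_L)$ such that
\begin{equation}\label{E:main}
\Gamma_b(X)\in\Lie\big(U_{G_{\cR_L}}(-b\lambda_gb^{-1})\big)
\end{equation}
for every slope morphism $\lambda_g$ of $g$. Moreover, $t\,\Gamma_b(X)$ and $U_{G_{\cR_L}}(-b\lambda_gb^{-1})$ are defined over the field of constants of $\cR_L$.
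\end{thm}

The cocharacter $b\lambda_gb^{-1}$ is $\lambda_g$ written in the new basis, so it is a slope morphism of $bg\phi(b)^{-1}$. For $G=\GL_n$, a further constant change of basis turns the right side of~\eqref{E:main} into the space of strictly upper-triangular block matrices, with block sizes the multiplicities of the slopes.

Formula~\eqref{E:main} differs from the conclusion printed in~\cite[Theorems 1.1 and 4.19]{ye}, which is
\begin{equation}\label{E:printed}
\Gamma_b(X)\in\Lie\big(U_{G_\cR}(-\lambda_g)\big)\otimes_\cR\cR_L.
\end{equation}
\emph{If $\lambda_g$ is left in the old basis, then~\eqref{E:printed} is false in general.} In Example~\ref{X:counter}, where $G=\GL_2$, no choice of $L$, $b$ and $\lambda_g$ satisfies it. The statement that Ye's argument establishes is~\eqref{E:main}: that argument ends with $\Gamma_b(X)=\Ad(b)(X_1)$ for an element $X_1$ of $\Lie(U_{G_\cR}(-\lambda_g))$, and reads off the triangular shape in the new basis. We also prove~\eqref{E:printed} as printed whenever $P_{G_\cR}(-\lambda_g)$ is defined over $K$ (Corollary~\ref{C:printed}). This covers the situation described in the introduction of~\cite{ye}, where the right side of~\eqref{E:printed} consists of upper-triangular block matrices.

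The proof in~\cite{ye} rests on Kedlaya's slope filtration theorem, Tsuzuki's unit-root theorem and Steinberg's vanishing theorem. It uses the extended Robba ring to show that the slope filtrations form a filtered fiber functor, and splits this functor by a theorem of Ziegler. It then builds a second $G$-$(\phi,\nabla)$-module from the splitting, makes it unit-root by a pushforward and a twist, and compares two fiber functors.

We start from the same three theorems and need none of these constructions. We fix one embedding $G\subseteq\GL_n$ and solve $\partial(Y)+XY=0$ by integrating along the slope filtration. This gives an invertible matrix
\[Y=Y_0+Y_1\log t+Y_2(\log t)^2+\cdots\]
such that $Y_1Y_0^{-1}$ lowers the filtration. The image of $Y$ in the affine variety $G\backslash\GL_n$ is constant, so Steinberg's theorem lets us take $Y$ in $G$. For $b=Y_0^{-1}$, the constant term of the differential equation reads $\Gamma_b(X)=-t^{-1}\Ad(b)(Y_1Y_0^{-1})$, which proves~\eqref{E:main}. The existence of $\lambda_g$ follows from the classical slope decomposition for the constant matrix $Y^{-1}g\phi(Y)$. No result of~\cite{ye} is used.

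Several of these ideas come from earlier work. Solutions involving $\log t$ are the usual tool for defining the monodromy of a $(\phi,\nabla)$-module; see~\cite{ked-overview,mar}. For $\GL_n$, the passage from quasi-unipotence to a slope filtration goes back to Tsuzuki~\cite{tsu-slope}. Lemma~\ref{L:G-solution} adapts an argument of Kolchin's Picard--Vessiot theory (cf.~\cite[Proposition 1.31]{vdps}), and the use of Steinberg's theorem to keep the constants unramified is taken from~\cite{ye}. A different route to $G$-valued monodromy is Andr\'e's tannakian classification~\cite[Th\'eor\`eme 7.1.1]{andre} (see also~\cite[Theorem 5.0.1]{kx}), which is applied to reductive groups in~\cite{xz,xy}. Our constant $t\,\Gamma_b(X)$ is, up to normalization, the monodromy operator of that theory, but we do not need the classification.

Section~\ref{S:pre} fixes notation and states the results that we quote. Section~\ref{S:sol} produces the matrix $Y$. In Section~\ref{S:G} we construct the slope morphism, prove Theorem~\ref{T:intro}, and give the counterexample to~\eqref{E:printed}.

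\section{Preliminaries}\label{S:pre}

\subsection{Notation and conventions}

The following data are fixed throughout.

\begin{hyp}\label{H:FK}
The field $F$ is finite over $\QQ_p$, with uniformizer $\pi$ and residue field $\FF_q$. The field $\kappa\supseteq\FF_q$ is perfect, and $K=F\otimes_{W(\FF_q)}W(\kappa)$. We write $\phi$ for the $F$-automorphism of $K$ lifting the $q$-power map, and $\Knr$ for the maximal unramified extension of $K$. Finally, $G$ is a connected reductive $F$-group, with a closed embedding $G\subseteq\GL_n$.
\end{hyp}

We put $V\coloneqq F^n$, and indicate extension of scalars by a subscript. Points of $G$ and $\fg$ are regarded as matrices. Thus, for an $F$-algebra $R$ and $\varepsilon^2=0$,
\[\fg_R=\{Z\in\Mat_n(R)\mid 1+\varepsilon Z\in G(R[\varepsilon])\}.\]

\subsection{The Robba ring and its extensions}

The ring $\cR=\cR(K,t)$ consists of the series $\sum_{i\in\ZZ}c_it^i$ over $K$ that converge on some annulus $\alpha\le|t|<1$. It is a domain, and the Gauss norms $|\sum c_it^i|_\rho=\sup|c_i|\rho^i$ are multiplicative. The series with bounded coefficients form a henselian discretely valued field $\cE^\dagger$ with residue field $\kt$. The Frobenius lift is given by $\phi(\sum c_it^i)=\sum\phi(c_i)\phi(t)^i$, where $\phi(t)\in\cO_{\cE^\dagger}$ is any element congruent to $t^q$ modulo $\pi$.

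For $L$ finite separable over $\kt$, let $\cE^\dagger_L$ be the unramified extension of $\cE^\dagger$ with residue field $L$, and let $\cR_L\coloneqq\cR\otimes_{\cE^\dagger}\cE^\dagger_L$. We use the standard description of this ring (see~\cite{matsuda,ked-overview}). It is a Robba ring $\cR(K_L,u)$ over a finite unramified extension $K_L$ of $K$, and $\cE^\dagger_L$ is its field of bounded elements. The map $\phi$ extends to an absolute Frobenius lift on $\cR_L$, the derivation extends as $\partial=(dt/du)^{-1}d/du$, and $\partial\phi=\muu\phi\partial$. If $L$ is Galois over $\kt$, then the Galois group acts on $\cR_L$, commutes with $\phi$ and $\partial$, and has ring of invariants $\cR$.

Termwise integration in $u$ shows that $\partial\colon\cR_L\to\cR_L$ has kernel $K_L$ and a cokernel of dimension one over $K_L$. The element $t^{-1}$ has no primitive in $\cR_L$, since the normalized trace of a primitive would be a primitive in $\cR$. Hence the ring $\cB_0\coloneqq\varinjlim_L\cR_L$ satisfies
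\begin{equation}\label{E:B0}
\cB_0^{\partial=0}=\Knr,\qquad \cB_0=\partial(\cB_0)\oplus\Knr t^{-1}.
\end{equation}

\subsection{The slope filtration theorem}

A \emph{$\phi$-module} over $\cR$ is a finite free module $M$ with a $\phi$-linear map $\Phi\colon M\to M$ taking bases to bases. It is \emph{unit-root} if the matrix of $\Phi$ in some basis is invertible over $\cO_{\cE^\dagger}$. It is \emph{pure of slope} $s/r$, written in lowest terms with $r>0$, if $(M,\pi^{-s}\Phi^r)$ is a unit-root $\phi^r$-module. A \emph{$(\phi,\nabla)$-module} has in addition a connection $\nabla=\Theta\otimes dt$ such that $\Theta\Phi=\muu\Phi\Theta$. Vectors killed by $\Theta$ are called \emph{horizontal}.

\begin{thm}[Kedlaya]\label{T:kedlaya}
A $\phi$-module $M$ over $\cR$ has a unique filtration
\[0=M_0\subsetneq M_1\subsetneq\cdots\subsetneq M_k=M\]
by saturated $\phi$-submodules whose successive quotients are pure of slopes $\mu_1<\cdots<\mu_k$. If $M$ is a $(\phi,\nabla)$-module, then $\Theta$ preserves each $M_i$.
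\end{thm}

This is the \emph{slope filtration}; see~\cite[Theorems 6.10 and 6.12]{ked-ann} and~\cite[\S 7.1]{ked-revisit}.

\begin{thm}[Tsuzuki]\label{T:tsuzuki}
Let $r\ge1$. A unit-root $(\phi^r,\nabla)$-module over $\cR$ has a horizontal basis over $\cR_L$, for some finite separable extension $L$ of $\kt$.
\end{thm}

See~\cite[Theorem 4.2.6]{tsu-mono} for the statement over $\cE^\dagger$, and~\cite[\S\S 7.1--7.2]{ked-revisit} for the passage to $\cR$.

\subsection{Cocharacters and torsors}

Let $R$ be an $F$-algebra and let $\lambda\colon\GG_{m,R}\to G_R$ be a cocharacter, with inverse $-\lambda$. Write $V_R^{\le j}$ for the sum of the weight spaces of $\lambda$ in $V_R$ of weight at most $j$. The parabolic subgroup $P_{G_R}(-\lambda)$ is the stabilizer of this filtration, and $U_{G_R}(-\lambda)$ is the normal subgroup acting trivially on its graded pieces. The Lie algebra of $U_{G_R}(-\lambda)$ is the part of negative $\lambda$-weight in $\fg_R\subseteq\End(V_R)$ (see~\cite[\S 2.1]{cgp}). In other words,
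\begin{equation}\label{E:LieU}
\Lie\big(U_{G_R}(-\lambda)\big)=\big\{Z\in\fg_R\ \big|\ ZV_R^{\le j}\subseteq V_R^{\le j-1}\text{ for all }j\big\}.
\end{equation}

\begin{defn}\label{D:slope}
Let $g\in G(\cR)$, and let $d_g$ be the least common denominator of the slopes of $(V_\cR,g\phi)$. A \emph{slope morphism} of $g$ is a cocharacter $\lambda_g$ of $G_\cR$ with the following property. For every representation $W$ of $G$ over $F$, if $(W_\cR,g\phi)$ has slope filtration $(M_i)$ and slopes $(\mu_i)$, then the weight space of $\lambda_g$ of weight $d_g\mu_i$ is a complement of $M_{i-1}$ in $M_i$.
\end{defn}

These are the $\ZZ$-slope morphisms of~\cite[\S 3.4]{ye}. The groups $P_{G_\cR}(-\lambda_g)$ and $U_{G_\cR}(-\lambda_g)$ depend only on the slope filtration of $V_\cR$, and not on the choice of $\lambda_g$.

We need two more facts about algebraic groups. First, the quotient $G\backslash\GL_n$ is an affine variety, because $G$ is reductive~\cite{richardson}; the projection from $\GL_n$ onto it is a $G$-torsor. Second, $\Knr$ is a perfect field of cohomological dimension at most one~\cite[II, \S 3.3]{serre}, so~\cite[Theorem 1.9]{steinberg} gives the following.

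\begin{thm}[Steinberg]\label{T:steinberg}
Every torsor under a connected linear algebraic group over $\Knr$ has a $\Knr$-point.
\end{thm}

\section{Fundamental solutions}\label{S:sol}

From now on we fix $g\in G(\cR)$ and $X\in\fg_\cR$ with $X=\Gamma_g(\muu\phi(X))$. This condition says that $\Phi\coloneqq g\phi$ and $\Theta\coloneqq\partial+X$ make $M\coloneqq V_\cR$ a $(\phi,\nabla)$-module. We denote its slope filtration by $(M_i)$.

\subsection{Adjoining a logarithm}

Let $\cB\coloneqq\cB_0[\ell]$ be the polynomial ring in a variable $\ell$, which stands for $\log t$. We extend $\partial$ to $\cB$ by $\partial(\ell)=t^{-1}$. It commutes with $d/d\ell$.

\begin{lem}\label{L:B}
The map $\partial\colon\cB\to\cB$ is surjective, and its kernel is $\Knr$.
\end{lem}

\begin{proof}
By~\eqref{E:B0}, any $x\in\cB_0$ has the form $\partial(y)+ct^{-1}$ with $y\in\cB_0$ and $c\in\Knr$. Then
\[x\ell^j=\partial\Big(y\ell^j+\frac{c\,\ell^{j+1}}{j+1}\Big)-jt^{-1}y\ell^{j-1},\]
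and surjectivity follows by induction on $j$. If $\partial$ kills $x_0+\cdots+x_j\ell^j$ with $x_j\ne0$, then $x_j\in\Knr$. If moreover $j\geq1$, then $\partial(x_{j-1})+jx_jt^{-1}=0$, which contradicts~\eqref{E:B0}.
\end{proof}

A \emph{solution} is a matrix $Y\in\Mat_n(\cB)$ such that
\begin{equation}\label{E:ode}
\partial(Y)+XY=0.
\end{equation}
It is \emph{fundamental} if it lies in $\GL_n(\cB)$. We write $Y=\sum_jY_j\ell^j$ with $Y_j\in\Mat_n(\cB_0)$. If $Y$ is fundamental, then $Y_0$ is invertible. In that case every solution $Y'$ satisfies $\partial(Y^{-1}Y')=0$, so the solutions are exactly the matrices $Yc$ with $c\in\Mat_n(\Knr)$.

\subsection{Integration along the slope filtration}

\begin{lem}\label{L:solution}
A fundamental solution exists. For every fundamental solution $Y$ and every $i$, the matrix $Y_1Y_0^{-1}$ maps $M_{i,\cB_0}$ into $M_{i-1,\cB_0}$.
\end{lem}

\begin{proof}
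We construct a horizontal basis of $M_{i,\cB}$ by induction on $i$. Suppose that $M_{i-1,\cB}$ has one. Then $\Theta$ is surjective on $M_{i-1,\cB}$ by Lemma~\ref{L:B}. Let $s/r$ be the slope of $M_i/M_{i-1}$. Theorem~\ref{T:tsuzuki}, applied with the Frobenius $\pi^{-s}\Phi^r$, gives a horizontal basis of $(M_i/M_{i-1})_{\cB_0}$. Lift each of its members to a vector $\bv\in M_{i,\cB_0}$. Since $\Theta(\bv)\in M_{i-1,\cB_0}$, there is $\bw\in M_{i-1,\cB}$ with $\Theta(\bw)=\Theta(\bv)$. The vectors $\bv-\bw$ extend the given basis to a horizontal basis of $M_{i,\cB}$.

The resulting basis of $M_\cB$ forms the columns of a fundamental solution $Y$. The columns of $Y_0$ coming from the first $i$ steps are a basis of $M_{i,\cB_0}$. The corresponding columns of $Y_1$ lie in $M_{i-1,\cB_0}$, because the vectors $\bv$ do not involve $\ell$. This proves the second assertion for this $Y$. It follows for all others, since $Y_1Y_0^{-1}$ is unchanged when $Y$ is replaced with $Yc$, $c\in\GL_n(\Knr)$.
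\end{proof}

\subsection{Solutions with values in $G$}

\begin{lem}\label{L:G-solution}
There is a fundamental solution in $G(\cB)$.
\end{lem}

\begin{proof}
Let $Y$ be a fundamental solution, and let $f$ be a regular function on $G\backslash\GL_n$, viewed as a left $G$-invariant function on $\GL_n$. Since $1-\varepsilon X\in G(\cB[\varepsilon])$, we have
\[f(Y)+\varepsilon\,\partial(f(Y))=f\big(Y+\varepsilon\,\partial(Y)\big)=f\big((1-\varepsilon X)Y\big)=f(Y).\]
Thus $f(Y)\in\Knr$ by Lemma~\ref{L:B}. As $G\backslash\GL_n$ is affine, the image of $Y$ in it is therefore a $\Knr$-point. The fiber of $\GL_n$ over this point is a $G$-torsor over $\Knr$, so it contains some $c\in\GL_n(\Knr)$ by Theorem~\ref{T:steinberg}. Since $Y$ and $c$ have the same image, the fundamental solution $Yc^{-1}$ lies in $G(\cB)$.
\end{proof}

\section{$G$-$(\phi,\nabla)$-modules over the Robba ring}\label{S:G}

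We keep the pair $(g,X)$ of Section~\ref{S:sol}.

\begin{cons}\label{C:bN}
Choose a fundamental solution $Y\in G(\cB)$ by Lemma~\ref{L:G-solution}, and a finite Galois extension $L$ of $\kt$ such that $Y\in G(\cR_L[\ell])$. Put
\[b\coloneqq Y_0^{-1},\qquad N\coloneqq-Y_0^{-1}Y_1.\]
Substituting $\ell=0$ in $Y$ shows that $b\in G(\cR_L)$. Substituting $\ell=\varepsilon$ in $bY$ shows that $N\in\fg_{\cR_L}$. The matrix $dY/d\ell$ is again a solution, so $Y^{-1}dY/d\ell$ is constant, and its value at $\ell=0$ is $-N$. Hence
\begin{equation}\label{E:N}
N\in\fg_{K_L},\qquad dY/d\ell=-YN.
\end{equation}
Since $Y$ is a polynomial in $\ell$, it follows that $N$ is nilpotent and $Y=b^{-1}\exp(-\ell N)$.
\end{cons}

\subsection{The slope morphism}

The next proposition shows that a slope morphism exists and can be taken constant in the new basis. The proof of~\eqref{E:main} for a given $\lambda_g$ does not depend on it.

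\begin{propo}\label{P:slope}
There is a cocharacter $\nu$ of $G_{K_L}$ such that $b^{-1}\nu b$ is defined over $\cR$ and is a slope morphism of $g$.
\end{propo}

\begin{proof}
\textit{Step 1: the Frobenius in the new basis.} The series $a\coloneqq\log(\phi(t)/t^q)$ converges in $\cR$, because $|\phi(t)/t^q-1|_\rho<1$ for $\rho$ close to $1$. Extend $\phi$ to $\cB$ by $\phi(\ell)=q\ell+a$. The relation $\partial\phi=\muu\phi\partial$ still holds, hence so does $\Theta\Phi=\muu\Phi\Theta$. Therefore $g\phi(Y)$ is a solution, and
\[g\phi(Y)=Yc\qquad\text{for some }c\in G(K_L).\]
Applying $d/d\ell$ to this equation and using~\eqref{E:N} gives the first identity below. Substituting $\ell=-a/q$, which sends $\phi(\ell)$ to $0$, gives the second:
\begin{equation}\label{E:frob}
Nc=qc\phi(N),\qquad bg\phi(b)^{-1}=\exp(aN/q)\,c.
\end{equation}

\textit{Step 2: the splitting over $\cR_L$.} Let $W$ be a representation of $G$. By the Dieudonn\'e--Manin theory over the perfect residue field of $K_L$, there is a unique $c\phi$-stable decomposition $W_{K_L}=\bigoplus_{x\in\QQ}W_x$ in which $W_{s/r}$ has a lattice mapped onto itself by $\pi^{-s}(c\phi)^r$. This decomposition is respected by morphisms of isocrystals and by tensor products. It therefore defines the Newton cocharacter $\nu$ of $G_{K_L}$, which has weight $mx$ on $W_x$ for all $W$ and $x$; here $m$ is the least common denominator of the $x$ with $V_x\ne0$. (See~\cite[\S 4]{kott} and~\cite[Chapter 1]{rz}.)

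The first identity in~\eqref{E:frob} says that $N$ is a morphism from $(W_{K_L},c\phi)$ to $(W_{K_L},qc\phi)$. So $NW_x\subseteq W_{x-e}$, where $e>0$ is the $\pi$-adic valuation of $q$. By the second identity, $bg\phi(b)^{-1}\phi$ preserves the submodules $\bigoplus_{y\le x}W_y\otimes_{K_L}\cR_L$ and acts as $c\phi$ on the graded pieces. The piece of index $x$ is thus pure of slope $x$.

By the uniqueness in Theorem~\ref{T:kedlaya}, applied over $\cR_L$, the element $b^{-1}$ carries this filtration to the base change of the slope filtration of $(W_\cR,g\phi)$. Hence $m=d_g$, and $b^{-1}\nu b$ has the property in Definition~\ref{D:slope} over $\cR_L$.

\textit{Step 3: descent.} Let $\sigma\in\Gal(L/\kt)$ act on $\cR_L[\ell]$, fixing $\ell$. It commutes with $\partial$ and $\phi$ and fixes $g$ and $X$. So $\sigma(Y)=Yh$ for some $h\in G(K_L)$, whence
\[\sigma(b)=h^{-1}b,\qquad\sigma(c)=h^{-1}c\phi(h).\]
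The uniqueness of the decomposition in Step 2 gives $\sigma(W_x)=h^{-1}W_x$, that is, $\sigma(\nu)=h^{-1}\nu h$. Thus $b^{-1}\nu b$ is fixed by every $\sigma$, and is defined over $\cR$. The property in Definition~\ref{D:slope} descends, since $\cR_L$ is faithfully flat over $\cR$.
\end{proof}

\subsection{The monodromy theorem for $G$}

\begin{thm}\label{T:main}
Let $g\in G(\cR)$ and $X\in\fg_\cR$ satisfy $X=\Gamma_g(\muu\phi(X))$, and let $L$, $b\in G(\cR_L)$ and $N\in\fg_{K_L}$ be given by Construction~\ref{C:bN}. Then $g$ has a slope morphism. For every slope morphism $\lambda_g$ we have
\[\Gamma_b(X)=t^{-1}N\in\Lie\big(U_{G_{\cR_L}}(-b\lambda_gb^{-1})\big),\]
and the groups $P_{G_{\cR_L}}(-b\lambda_gb^{-1})$ and $U_{G_{\cR_L}}(-b\lambda_gb^{-1})$ are defined over $K_L$.
\end{thm}

\begin{proof}
The coefficient of $\ell^0$ in~\eqref{E:ode} is $\partial(Y_0)+t^{-1}Y_1+XY_0=0$. Therefore
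\[\Gamma_b(X)=Y_0^{-1}\big(XY_0+\partial(Y_0)\big)=-t^{-1}Y_0^{-1}Y_1=t^{-1}N.\]
The element $b^{-1}Nb=-Y_1Y_0^{-1}$ lies in $\fg_{\cR_L}$, and it maps each $M_{i,\cR_L}$ into $M_{i-1,\cR_L}$ by Lemma~\ref{L:solution}. By~\eqref{E:LieU}, it belongs to $\Lie(U_{G_{\cR_L}}(-\lambda_g))$ for every slope morphism $\lambda_g$. Conjugation by $b$ gives the displayed formula.

A slope morphism exists by Proposition~\ref{P:slope}. The two groups do not depend on its choice, and the choice $\lambda_g=b^{-1}\nu b$ shows that they come from $P_{G_{K_L}}(-\nu)$ and $U_{G_{K_L}}(-\nu)$.
\end{proof}

We finish by examining whether the conjugation by $b$ can be dropped.

\begin{cor}\label{C:printed}
Suppose in addition that $P_{G_\cR}(-\lambda_g)=P_\cR$ for a subgroup $P$ of $G_K$. Then $L$ and $b$ can be chosen so that $b\in P(\cR_L)$ and
\[\Gamma_b(X)\in\Lie\big(U_{G_\cR}(-\lambda_g)\big)\otimes_\cR\cR_L.\]
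\end{cor}

\begin{proof}
By Theorem~\ref{T:main}, $bP_{\cR_L}b^{-1}$ comes from a subgroup $P'$ of $G_{K_L}$. Consider the $\Knr$-scheme of elements $h$ of $G$ with $hP'h^{-1}=P$. It has the $\cB_0$-point $b^{-1}$, so it is a torsor under the normalizer of $P$. A parabolic subgroup is connected and is its own normalizer. Hence Theorem~\ref{T:steinberg} provides such an $h$ in $G(\Knr)$.

Now perform Construction~\ref{C:bN} with $Yh^{-1}$ in place of $Y$, enlarging $L$ if necessary. This replaces $b$ with $hb$, which normalizes $P$ and so lies in $P(\cR_L)$. In particular it normalizes $U_{G_{\cR_L}}(-\lambda_g)$, and Theorem~\ref{T:main} gives the assertion.
\end{proof}

Without a hypothesis of this kind, the conjugation is necessary.

\begin{exmp}\label{X:counter}
Take $K=F=\QQ_p$, $\phi(t)=t^p$ and $G=\GL_2$, and write $E_{ij}$ for the matrix units. The pair $(\Diag(1,p),\,t^{-1}E_{12})$ satisfies the compatibility condition. Its slopes are $0$ and $1$, and the first step of its slope filtration is spanned by the first basis vector $e_1$. Put
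\[h\coloneqq1+\big((1+t)\log(1+t)-t\big)E_{21}\in\GL_2(\cR),\]
so that $h^{-1}\partial(h)=\log(1+t)E_{21}$. Consider the isomorphic pair
\[g\coloneqq h\Diag(1,p)\phi(h)^{-1},\qquad X\coloneqq\Gamma_h(t^{-1}E_{12}).\]
Here $M_1=\cR he_1$. By~\eqref{E:LieU}, we have $\Lie(U_{G_\cR}(-\lambda_g))=\cR\cdot hE_{12}h^{-1}$ for every slope morphism $\lambda_g$. We claim that~\eqref{E:printed} holds for no $L$ and no $b\in\GL_2(\cR_L)$.

Suppose that $\Gamma_b(X)=f\cdot hE_{12}h^{-1}$ with $f\in\cR_L$. If $f=0$, then $\partial+t^{-1}E_{12}$ has a horizontal basis over $\cR_L$. This forces $t^{-1}\in\partial(\cR_L)$, contrary to~\eqref{E:B0}. So $f\ne0$. We have
\[\Gamma_{h^{-1}b}(X)=fE_{12}+\log(1+t)E_{21},\]
and the nonzero vector $h^{-1}bhe_1$ is horizontal for this connection. Its coordinates $y_1,y_2\in\cR_L$ satisfy
\[\partial(y_1)=-fy_2,\qquad\partial(y_2)=-\log(1+t)\,y_1.\]
If one of them vanished then so would the other, so both are nonzero.

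Write $\cR_L=\cR(K_L,u)$ and put $w\coloneqq(u\,dt/du)^2f\log(1+t)$. Multiplying the two equations gives
\[w\,y_1y_2=\Big(u\frac{dy_1}{du}\Big)\Big(u\frac{dy_2}{du}\Big).\]
The Gauss norms in $u$ are multiplicative, and $u\,d/du$ does not increase them. Hence $|w|_\rho\le1$ for all $\rho$ close to $1$, and $w$ is a nonzero element of the field $\cE^\dagger_L$. It follows that $\log(1+t)$ is a unit of $\cR_L$. Taking the norm to $\cR$, we see that it is a unit of $\cR$. This is impossible: $\log(1+t)$ vanishes at $\zeta-1$ for every $p$-power root of unity $\zeta$, and so has zeros in every annulus $\alpha\le|t|<1$.
\end{exmp}

\end{document}
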